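# WHEN EQUICONSISTENCY IMPLIES BI-INTERPRETABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** By theorems of Visser and Enayat, distinct extensions of $\mathsf{PA}$, or of $\mathsf{ZF}$, are never bi-interpretable. We show that the conservative extensions $\mathsf{ACA}_0$ of $\mathsf{PA}$ and $\mathsf{GBC}$ of $\mathsf{ZFC}$ lie at the opposite extreme. Two extensions of these theories by single first order sentences are bi-interpretable iff they are equiconsistent, provably in elementary arithmetic. Thus $\mathsf{GBC+CH}$, $\mathsf{GBC}+\neg\mathsf{CH}$ and $\mathsf{GBC+V{=}L}$ are bi-interpretable. So are $\mathsf{GB+AD+V{=}L}(\mathbb R)$ and $\mathsf{GBC}$ + "there are infinitely many Woodin cardinals".

## 1. Introduction

Our point of departure is the following theorem. The case of $\mathsf{PA}$ is due to Visser [V2], and the other two to Enayat [E1], who records that Friedman and Visser obtained the case of $\mathsf{ZF}$ independently.

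**1.1. Theorem.** *Let $T$ be $\mathsf{PA}$, $\mathsf Z_2$ or $\mathsf{ZF}$. Bi-interpretable extensions of $T$ in the language of $T$ have the same theorems.*

Enayat calls a theory with this property *tight*. Tightness limits what forcing and inner models can achieve: $\mathsf{ZFC+CH}$ and $\mathsf{ZFC}+\neg\mathsf{CH}$ interpret each other, but never by mutually inverse interpretations. Does this reflect the content of the rival axioms, or the framework in which they are stated? One test is to replace $\mathsf{ZFC}$ by $\mathsf{GBC}$ (Gödel–Bernays class theory with global choice), which has the same theorems about sets, and to replace $\mathsf{PA}$ by $\mathsf{ACA}_0$. We show that only consistency strength survives this change. Below, $\mathsf{EA}$ is $\mathsf I\Delta_0+\mathsf{Exp}$.

**1.2. Theorem.** *Suppose each of $A$ and $B$ has one of the forms*
$$\mathsf{ACA}_0+\varphi,\qquad \mathsf{GBC}+\varphi,\qquad \mathsf{GB}+\mathsf{V{=}L}(\mathbb R)+\varphi,$$
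*where $\varphi$ is a first order sentence. The following are equivalent.*

**(a)** *$A$ and $B$ are bi-interpretable.*

**(b)** *$A$ and $B$ are mutually interpretable.*

**(c)** *$\mathsf{EA}$ proves that the first order parts of $A$ and $B$ are equiconsistent.*

**1.3. Corollary.**

**(a)** *$\mathsf{GBC}$ is bi-interpretable with its extension by any one of $\mathsf{CH}$, $\neg\mathsf{CH}$, $\mathsf{V{=}L}$, $\mathsf{MA}+\neg\mathsf{CH}$ and $\neg\mathrm{Con}(\mathsf{ZFC})$.*

**(b)** *$\mathsf{GB+AD+V{=}L}(\mathbb R)$ is bi-interpretable with $\mathsf{GBC}$ + "there are infinitely many Woodin cardinals".*

**(c)** *$\mathsf{GBC}$ is bi-interpretable with $\mathsf{ACA}_0+\pi$ for some $\Pi^0_1$-sentence $\pi$.*

We derive these results from a universality theorem. It applies to every sequential theory with a definable linear order of its universe, and more generally to the *orderable* theories defined below.

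**1.4. Theorem.** *Let $B$ be as in Theorem 1.2. Every orderable sequential theory $U$ that interprets $B$ is bi-interpretable with an extension of $B$ in the language of $B$. If $U$ is finitely axiomatized, so is the extension.*

Question 3.2 of [E1] has prompted much work on fragments of tight theories. Tightness fails for Zermelo set theory and $\mathsf{ZFC}^-$ [FH], for the fragments of $\mathsf{PA}$ and $\mathsf{ZF}$ of bounded complexity [EŁ], and for $\mathsf{KP}$ [GM], although some proper fragments are tight [GKŁ]. The closest predecessor of this paper is [FW], where Freire and Williams prove that $\mathsf{GB}$ and $\mathsf{ACA}_0$ are not tight. These failures are witnessed by pairs of extensions designed for the purpose. Theorem 1.2 concerns theories given in advance, so its proof must handle all their models. To our knowledge, none of the bi-interpretations in Corollary 1.3 was known.

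Several ingredients are borrowed. The second order definability of first order truth goes back to Mostowski and is central to [FW]. Models that can enumerate themselves appear in [EŁ, GKŁ, GM]; ours come from formalizing Paris's construction of models whose ordinals are all definable [Pa]. Generating a model from an ordered structure by means of Ramsey theory is the method of Abramson and Harrington [AH] and Schmerl [Sc]. The new point is that the generated model can be made to define its generators, and then its own construction. An Eilenberg swindle completes the argument.

We now fix terminology and state the known results that we use.

**1.5. Definitions.**

**(a)** Languages are finite and are treated as relational and one-sorted. Interpretations have no parameters. They may be multi-dimensional, and may translate equality by a congruence. Unless qualified, *definable* means definable without parameters by a formula that does not depend on the model at hand.

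**(b)** $U$ and $V$ are *bi-interpretable*, written $U\simeq V$, if there are interpretations $\mathcal I$ of $V$ in $U$ and $\mathcal J$ of $U$ in $V$ together with definable isomorphisms $\mathcal M\cong(\mathcal M^{\mathcal I})^{\mathcal J}$ for $\mathcal M\models U$ and $\mathcal N\cong(\mathcal N^{\mathcal J})^{\mathcal I}$ for $\mathcal N\models V$.

**(c)** $U$ is *sequential* if some definable binary relation on its universe satisfies the axioms of empty set and adjunction. Such a theory codes pairs, so interpretations in it can be taken to be one-dimensional. $U$ is *orderable* if its models have a definable subset $O$, a definable linear order on $O$, and a definable map $q$ from $O$ onto the universe.

**(d)** A formula of class theory is *first order* if it has no class quantifiers. A *predicative theory* is one of $\mathsf{ACA}_0+\varphi$, $\mathsf{GB}+\varphi$, $\mathsf{GBC}+\varphi$, for a first order sentence $\varphi$. Here $\mathsf{GB}$ includes no form of choice. Predicative theories are sequential and finitely axiomatizable. The *first order part* $B^\circ$ of such a theory $B$ is $\mathsf{PA}+\varphi$, $\mathsf{ZF}+\varphi$ or $\mathsf{ZFC}+\varphi$, respectively.

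We treat arithmetic and set theory together. In $\mathsf{ACA}_0$, both "set" and "ordinal" mean number, "class" means set of numbers, and each number is its own rank. Finite objects are identified with their codes. A *cut* is a nonempty initial segment of $\omega$ closed under successor.

**(e)** A predicative theory is *ordinally coded* if there is a definable map from the classes of ordinals onto the collection of all sets and classes. Such a theory is orderable, since classes of ordinals can be compared lexicographically.

**1.6. Proposition.** *The theories in Theorem 1.2 are ordinally coded.*

**Proof.** This is clear for $\mathsf{ACA}_0$. In the other cases it suffices to code classes, adding a tag when the set with the same members is meant. Non-codes are sent to $\varnothing$.

In $\mathsf{GBC}$ there is $E\subseteq\mathbf{Ord}^2$ with $(\mathbf{Ord},E)\cong(\mathbf V,\in)$, and the isomorphism is determined by $E$. Code $Y$ by $E$ together with the preimage of $Y$, using Gödel pairing.

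Under $\mathsf{V{=}L}(\mathbb R)$ there is a definable surjection $\Phi:\mathbf{Ord}\times\mathbb R\to\mathbf V$. Given $Y$, put $Y_\alpha=\{r:\Phi(\alpha,r)\in Y\}$, and let $\mu(\alpha)$ be the least $\beta$ with $Y_\beta=Y_\alpha$. By Power Set and Replacement, the range of $\mu$ is bounded by some $\gamma$. Write $\langle Y_\beta:\beta<\gamma\rangle=\Phi(\delta,r)$. Then $Y$ is recovered from $\delta$, $r$ and $\mu$, which together form a class of ordinals. □

**1.7. Theorem.** *Let $B$ be a predicative theory.*

**(a)** (Feferman [Fe]) *$B$ interprets $B+\neg\mathrm{Con}(B)$.*

**(b)** (Pudlák [Pu]) *There is a definable cut which, provably in $B$, contains no Herbrand refutation of $B$.*

**1.8. Theorem.** *If each of $A$ and $B$ has the form $\mathsf{ACA}_0+\varphi$ or $\mathsf{GB}+\varphi$, with $\varphi$ first order, then $A$ interprets $B$ iff $\mathsf{EA}\vdash\mathrm{Con}(A^\circ)\to\mathrm{Con}(B^\circ)$.*

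This combines two results. First, $A$ is mutually interpretable with $\mathsf S^1_2+\mathrm{Con}(A^\circ)$ (Solovay, Visser; see [V3, V4, E2]). Second, for $\Pi_1$-sentences $\pi$ and $\pi'$, the theory $\mathsf S^1_2+\pi$ interprets $\mathsf S^1_2+\pi'$ iff $\mathsf{EA}\vdash\pi\to\pi'$ (Wilkie and Paris [WP]; see [V4]).

**1.9. Theorem.** (Felgner [Fl]) *Let $(\mathcal K_0,\mathcal X)$ be a countable model of $\mathsf{GB+AC}$. Let $\mathbb P$ be its class of set-sized choice functions, ordered by extension, and let $\mathbf F$ be a filter meeting every dense subclass of $\mathbb P$ in $\mathcal X$. Then $\mathcal K_0$, with the classes*
$$\{x:\exists p\in\mathbf F\ \langle p,x\rangle\in X\}\qquad(X\in\mathcal X),$$
*is a model of $\mathsf{GBC}$, and its classes include those in $\mathcal X$.*

An *ordered* structure is one in which the symbol $<$ denotes a linear order. A substructure is *homogeneous* for a coloring of tuples if any two of its tuples with the same atomic type have the same color.

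**1.10. Theorem.** (Nešetřil–Rödl [NR], Abramson–Harrington [AH]) *$\mathsf{PA}$ proves the following. For every finite ordered relational structure $\mathfrak A$ in a finite signature and every number $e$, there is a finite ordered structure $\mathfrak B$ such that every $e$-coloring of the tuples of length at most $e$ from $\mathfrak B$ has a homogeneous substructure isomorphic to $\mathfrak A$.*

This follows from the usual statement by treating the finitely many atomic types in turn. For its use inside models of $\mathsf{PA}$, see [KS].

## 2. Receptive Theories

We first reduce Theorem 1.2 to Theorem 1.4. The proof of Theorem 1.4 then has two parts. Theorem 2.4 produces a model of $B$ that enumerates its ordinals along a proper cut. Theorem 2.5 adds to this model a set of new natural numbers carrying a copy of a given model of $U$.

**2.1. Definition.** $B$ is *receptive* if every orderable sequential theory $U$ that interprets $B$ is bi-interpretable with an extension of $B$ in the same language, which can be taken finite over $B$ when $U$ is finitely axiomatized.

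**2.2. Proposition.** *Suppose $A$ and $B$ are receptive, ordinally coded predicative theories. If they are mutually interpretable, then $A\simeq B$.*

**Proof.** Define $T_1\oplus T_2$ in the disjoint union of the two languages, with a new propositional letter $p$. If $p$ holds, the axioms require that $T_1$ hold and the relations of $T_2$ be empty. If $\neg p$ holds, the roles are reversed.

Up to $\simeq$, this operation is commutative and associative. It respects $\simeq$, since interpretations and isomorphisms can be defined by cases on $p$. Moreover, for every sentence $\beta$,
$$T\simeq(T+\beta)\oplus(T+\neg\beta).$$

Let $A^+$ be $A$ with a new constant $c$ and the axiom $c\in\omega$. Clearly $A^++(c=0)\simeq A$. Replacing $c$ by $c-1$ shows that $A^++(c\ne0)\simeq A^+$. Hence $A^+\simeq A\oplus A^+$.

The theory $A^+$ is finitely axiomatized, orderable and sequential, and it interprets $B$. So $A^+\simeq B+\beta$ for some $\beta$. Putting $E=B+\neg\beta$, we obtain
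$$A\oplus B\simeq A\oplus A^+\oplus E\simeq A^+\oplus E\simeq B.$$
By symmetry, $A\oplus B\simeq A$. □

**2.3. Definition.** Fix a first order formula $\theta(X,w)$ and a first order definition of a natural number $e$. In a model of a predicative theory $B$, call $w$ a *stage* if $\exists X\,\theta(X,w)$. The model is a *seed* if:

**(S1)** every stage is a sequence of ordinals of length less than $e$, and of any two stages one extends the other;

**(S2)** every ordinal occurs in some stage.

**2.4. Theorem.** *Let $B$ be a predicative theory. For a suitable choice of $\theta$ and $e$, the theory $B$ interprets $B+\mathrm{(S1)}+\mathrm{(S2)}$. If $B=\mathsf{GBC}+\varphi$, then already $\mathsf{GB+AC}+\varphi$ interprets this theory.*

**Proof.** Let $B_0$ be $\mathsf{GB+AC}+\varphi$ if $B=\mathsf{GBC}+\varphi$, and let $B_0=B$ otherwise. By Theorem 1.7(a), it suffices to define a seed in each countable model $\mathcal M$ of $B_0+\neg\mathrm{Con}(B_0)$.

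Herbrand's theorem holds in $\mathcal M$, so there is a least Herbrand refutation $e_0$ of $B_0$. By Theorem 1.7(b), $e_0$ lies above a definable cut $C_0$. In particular it is nonstandard.

*Iterated jumps.* For a class $X$, let $X'$ consist of the pairs $\langle i,z\rangle$ such that $z$ satisfies the $i$-th $\Sigma_1$-formula in the language with a predicate for $X$. This class is first order definable from $X$. Write $X=H^n$ if $X\subseteq n\times\mathbf V$ and, for each $m<n$, the $m$-th section of $X$ is $(X\cap(m\times\mathbf V))'$.

This is a first order condition on $X$ and $n$, and it determines $X$. If $H^n$ exists, so do $H^{n+1}$ and all earlier $H^m$. Thus
$$C=\{n\in C_0:H^n\text{ exists}\}$$
is a definable cut. Let $\mathcal M^+$ be the structure consisting of the sets of $\mathcal M$, with a predicate for each $H^n$, $n\in C$. Formulas of $\mathcal M^+$ always have standard length. As in Post's theorem:

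(1) For each formula $\psi(\bar z)$ of $\mathcal M^+$ there are a $\Sigma_1$-formula $\sigma$ and a tuple $\bar n$ from $C$ such that $\psi(\bar z)\leftrightarrow\sigma(\bar n,\bar z,H^m)$ for all sufficiently large $m\in C$.

The proof is by induction on $\psi$, and only negation needs comment. Suppose the equivalence holds for $m$, and let $i$ be the index of $\sigma$. Then for all $m'>m$ in $C$, the formula $\psi(\bar z)$ is equivalent to the atomic statement $\langle m,\langle i,\langle\bar n,\bar z\rangle\rangle\rangle\in H^{m'}$.

*Approximations.* Put $\ell_0=e_0$ and $\ell_{n+1}=\ell_n+\ell_n^{\ell_n}+1$. An *$n$-task* is a function $t:\ell_n\to\ell_n$. For a sequence $b$ of length $\ell_n$, let
$$D_n(t,b)=\{y:\langle t(0),\langle t,b,y\rangle\rangle\in(H^n)'\}.$$
A *continuation* of $b$ is a sequence $a$ of length $\ell_{n+1}$ that extends $b$ and has the following property: if $t$ is the $r$-th $n$-task and $D_n(t,b)\ne\varnothing$, then $a(\ell_n+r)\in D_n(t,b)$.

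When $B=\mathsf{GBC}+\varphi$ we impose one more requirement. The last entry of $a$ must be a condition of $\mathbb P$ that extends the last entry of $b$, and extends a member of each $D_n(t,b)$ that is a dense subclass of $\mathbb P$.

Let $W_0$ contain only the sequence of $\ell_0$ zeros. Among all continuations of members of $W_n$, let $W_{n+1}$ consist of those whose sequence of ranks is lexicographically least.

For $n\in C$, the recursion up to $n$ is first order in $H^n$, so it can be carried out in $\mathcal M$. Each $W_n$ is a set because the ranks are fixed. It is nonempty because each step imposes only finitely many requirements. Let $w_n$ be the common sequence of ranks of its members. For $m\ge n$, every member of $W_m$ extends a member of $W_n$, so $w_m$ extends $w_n$.

A *position* is a number below some $\ell_n$ with $n\in C$. We claim:

(2) Let $\psi(y,\bar x)$ be a formula of $\mathcal M^+$ and let $\bar k$ be positions. For all sufficiently large $m\in C$ there is an $m$-task $t$ such that $D_m(t,b)=\{y:\psi(y,b(\bar k))\}$ for every $b$ of length $\ell_m$.

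Take $\sigma$ and $\bar n$ from (1), and let $t$ list $i,\bar n,\bar k$, followed by zeros. Here $i$ is the index of the $\Sigma_1$-formula that reads $\bar n$ and $\bar k$ off $t$ and asserts $\sigma$ of $\bar n,y,b(\bar k)$. This is an $m$-task once $\bar k<\ell_m$, because $i$ and the length of the list are standard and $\bar n<e_0\le\ell_m$.

*The sets of the seed.* Say that a property holds *eventually* if it holds of every $a\in W_m$ for all sufficiently large $m\in C$. Define a structure $\mathcal K_0^+$ in the language of $\mathcal M^+$ on the positions, by letting an atomic formula hold of $\bar k$ iff it eventually holds of $a(\bar k)$. Factor by the resulting equality, and write $[k]$ for the class of $k$. Then for every formula $\psi$:

(3) $\mathcal K_0^+\models\psi([\bar k])$ iff eventually $\mathcal M^+\models\psi(a(\bar k))$.

We use induction on $\psi$. Conjunction is immediate. For the existential quantifier, (2) provides a position at which a witness is placed whenever one exists. For negation, apply (2) to "$y=1$ if $\psi$ holds, and $y=0$ otherwise". For $a\in W_{m+1}$, the entry of $a$ at the corresponding position is the truth value of $\psi(a(\bar k))$. This entry equals its own rank, so it is the same for all $a\in W_{m+1}$. Hence either $\psi$ or $\neg\psi$ holds eventually. This proves (3).

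In particular, $\mathcal K_0^+\equiv\mathcal M^+$.

*The classes of the seed.* Let $\mathcal K_0$ be $\mathcal K_0^+$ without the predicates $H^n$. Let $\mathcal X$ consist of the parametrically definable subsets of $\mathcal K_0^+$. By elementary equivalence, $(\mathcal K_0,\mathcal X)\models B_0$. By (1) and elementary equivalence, each member of $\mathcal X$ is a section of one of the predicates $H^m$ of $\mathcal K_0^+$, obtained by fixing some coordinates. So $(\mathcal K_0,\mathcal X)$ is definable in $\mathcal M$. If $B=B_0$, let $\mathcal K$ be this structure.

Suppose instead that $B=\mathsf{GBC}+\varphi$. The conditions $g_n=[\ell_n-1]$, for $n\in C$, form a chain. They generate a filter $\mathbf F$ that is definable in $\mathcal M$. Let $D\in\mathcal X$ be dense, defined by $\psi(y,[\bar k])$. By (3), eventually $\{y:\psi(y,a(\bar k))\}$ is dense. By (2), the extra requirement on continuations, and (3), some $g_{m+1}$ extends a member of $D$. So Theorem 1.9 yields a model $\mathcal K$ of $B$, definable in $\mathcal M$, whose sets are those of $\mathcal K_0$ and whose classes include $\mathcal X$.

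*The seed axioms.* Let $e=\ell_{e_0}$. Let $\theta(X,w)$ say that, for some $n<e_0$, we have $X=H^n$ and $w$ is the sequence $w_n$ computed from $X$ by the recursion above.

Statement (S1) is provable in $\mathsf{GB}$, or in $\mathsf{ACA}_0$, from the existence of $e_0$. So it holds in $\mathcal K$. For (S2), let $[k]$ be an ordinal of $\mathcal K$, with $k<\ell_n$ and $n\in C$. Eventually $a(k)$ is an ordinal, and therefore equals $w_n(k)$. So eventually $a(k)$ occurs in some $w$ with $\theta(H^n,w)$. By (3), $[k]$ occurs in a stage of $\mathcal K$. □

**2.5. Theorem.** *Every ordinally coded predicative theory $B$ is receptive.*

**Proof.** Let $U$ be an orderable sequential theory that interprets $B$, and let $\mathcal M\models U$. By Theorem 2.4 there is a seed $\mathcal K\models B$ given by a one-dimensional interpretation in $\mathcal M$.

Let $d$ be the union of the stages of $\mathcal K$, and let $I$ be its domain. Then $d$ maps $I$ onto the ordinals of $\mathcal K$, and $d{\restriction}k\in\mathcal K$ for each $k\in I$. No finite sequence lists all ordinals, so $I$ is a cut. It lies below $e$.

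Take $O$, $<$ and $q$ as in Definition 1.5(c). Expand $(O,<)$ to a structure $\mathfrak O$ with the following relations:

- $R^q(\bar x)$, meaning $R(q(\bar x))$, for each relation symbol $R$ of $U$, including equality;
- $Q(x,y)$, meaning $q(x)=y$;
- $P_i(x)$, meaning that $q(x)$ represents the number $i$ of $\mathcal K$, for each $i<e$.

The signature $\Lambda$ of $\mathfrak O$ is a finite object of $\mathcal K$. The relations $R^q$ allow $\mathcal M$ to be recovered from $\mathfrak O$. The relations $Q$ and $P_i$ will be needed for the second isomorphism of the bi-interpretation.

*A descending sequence of finite structures.* Work in $\mathcal K$, coding finite structures by numbers. Let $\mathfrak R_0$ be the least finite ordered $\Lambda$-structure into which all ordered $\Lambda$-structures of size at most $e$ embed. Let $\mathfrak R_{m+1}$ be the least structure that Theorem 1.10 provides for $\mathfrak R_m$ and $e$. Put $\mathfrak G=\mathfrak R_e$, with universe $G$.

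Let $G_0=G$. For $k\in I$, let $G_{k+1}$ be the least copy of $\mathfrak R_{e-k-1}$ inside $G_k$ that is homogeneous for the coloring $G^{\le e}\to e$ coded by $d(k)$. If $d(k)$ codes no such coloring, use a constant one.

Thus $G_k$ is first order definable from $d{\restriction}k$. Every number is a value of $d$, so:

(4) Each coloring $G^{\le e}\to e$ in $\mathcal K$ has some $G_k$, $k\in I$, as a homogeneous set. Every ordered $\Lambda$-structure in $\mathcal K$ of size at most $e$ embeds into every $G_k$.

*Tuples from $O$.* By sequentiality, the elements of $\mathcal M$ code a family of binary relations that contains the empty relation and is closed under adjoining a pair. A *tuple* is a map $s$ from $\{i\in\omega^{\mathcal K}:i<n\}$ into $O$, for some $n\in\omega^{\mathcal K}$, whose graph is induced by such a relation on representatives. We write $|s|=n$. The tuples form a sort interpreted in $\mathcal M$. They include the empty tuple and are closed under appending an element.

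**2.5.1. Lemma.** *There is an $\mathcal M$-definable collection $\mathcal T$ of tuples that contains all tuples of length at most $1$ and is closed under concatenation, such that each $s\in\mathcal T$ has length in $I$ and its atomic type in $\mathfrak O$ is realized in every $G_k$, $k\in I$.*

**Proof.** Let $r$ be the largest arity in $\Lambda$, a standard number. For a tuple $s$ of length $n$, define $\delta_s:\omega^{\mathcal K}\to\omega^{\mathcal K}$ as follows. If $(i_1,\dots,i_r)$ is the $m$-th element of $n^r$ in lexicographic order, then $\delta_s(m)$ records the atomic type of $(s(i_1),\dots,s(i_r))$. This type is given by a standard number of truth values and at most $r$ indices below $e$, so it has a code in $\mathcal K$. Put $\delta_s(m)=0$ for $m\ge n^r$.

The set
$$J_0=\{m\in I:\delta_s{\restriction}m\in\mathcal K\text{ for every tuple }s\}$$
is an $\mathcal M$-definable cut. Solovay's shortening of cuts (see [HP]) gives an $\mathcal M$-definable cut $J\subseteq J_0$ closed under addition and multiplication.

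If $|s|\in J$, then $|s|^r\in J_0$, so the entire atomic type of $s$ is coded in $\mathcal K$. From it $\mathcal K$ builds an ordered structure of size at most $|s|$ realizing that type. By (4), the type is realized in every $G_k$.

Let $\mathcal T$ consist of the tuples $t$ with $|t|\in J$ such that $s^\frown t$ is a tuple whenever $s$ is a tuple with $|s|\in J$. Tuples of length at most $1$ qualify. Closure under concatenation follows from associativity and the closure of $J$ under addition. □

*The model $\mathcal N$.* Let $s\in\mathcal T$ have length $n$. Call a set $Y\subseteq G^n$ of $\mathcal K$ *$s$-large* if, for some $k\in I$, it contains every $u\in G_k^n$ with the same atomic type as $s$. By (4) and Lemma 2.5.1:

(5) The $s$-large sets form an ultrafilter on the subsets of $G^n$ in $\mathcal K$. Each function $G^n\to e$ in $\mathcal K$ is constant on an $s$-large set.

These ultrafilters cohere:

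(6) If $s,t\in\mathcal T$ and $s=t\circ\rho$ with $\rho\in\mathcal K$, then $Y$ is $s$-large iff $\{v\in G^{|t|}:v\circ\rho\in Y\}$ is $t$-large.

The forward implication follows from the definition. The converse follows by applying the forward implication to the complement of $Y$.

The sets of $\mathcal N$ are represented by pairs $(s,f)$, where $s\in\mathcal T$ and $f\in\mathcal K$ is a function on $G^{|s|}$. Its classes are represented by pairs $(s,X)$, where $X$ is a class of $\mathcal K$, regarded as the function sending $u\in G^{|s|}$ to the section $X_u$. For each relation $R$ of the language of $B$, including equality, declare $R((s_1,f_1),\dots,(s_p,f_p))$ to hold iff
$$\{u_1{}^\frown\cdots{}^\frown u_p:\mathcal K\models R(f_1(u_1),\dots,f_p(u_p))\}$$
is $s_1{}^\frown\cdots{}^\frown s_p$-large.

By (6), any standard finite number of elements can be represented over a common tuple. Hence the equality just defined is a congruence. Let $\mathcal N$ be the quotient, and write $[s,f]$ for its elements. This construction is an interpretation $\mathcal I$, with $\mathcal N=\mathcal M^{\mathcal I}$.

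Łoś's theorem holds for first order formulas with set and class parameters. Its existential step requires only choice over the finite set $G^n$, which $\mathcal K$ has by induction. Therefore the map $j:\mathcal K\to\mathcal N$ given by constant functions is elementary for such formulas. Also, every sentence $\forall\bar X\,\psi$ with $\psi$ first order passes from $\mathcal K$ to $\mathcal N$.

First order comprehension holds in $\mathcal N$: for parameters represented over $s$, form the required class in $\mathcal K$ separately for each $u\in G^{|s|}$, and collect these classes as the sections of one class. If $\mathcal K$ has a global choice function, its image under $j$ is one for $\mathcal N$. These observations cover all the axioms, so:

(7) $\mathcal N\models B+\mathrm{(S1)}$.

A function on a finite set takes boundedly many ordinal values. Together with (5), this gives:

(8) The ordinals $j(\alpha)$ are cofinal in the ordinals of $\mathcal N$. Every number of $\mathcal N$ below $j(e)$ is $j(i)$ for some $i<e$.

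If $w$ is a stage of $\mathcal K$, then $j(w)$ is a stage of $\mathcal N$. By (7), any stage of $\mathcal N$ is comparable with each $j(w)$. It cannot extend all of them, since its entries would then be cofinal in the ordinals, by (S2) in $\mathcal K$ and (8). So it is an initial segment of some $j(w)$.

It follows that the definitions of $I$, $d$, $\mathfrak G$ and $G_k$, read in $\mathcal N$, give the following:

(9) $\mathcal N$ defines the cut $j[I]$, the structure $j(\mathfrak G)$, and the maps $j(k)\mapsto j(d(k))$ and $j(k)\mapsto j(G_k)$ for $k\in I$.

In particular, $\Gamma=\bigcap_{k\in I}j(G_k)$ is definable in $\mathcal N$. For $x\in O$, let
$$a_x=[\langle x\rangle,\ u\mapsto u(0)].$$

**2.5.2. Lemma.** *The map $x\mapsto a_x$ is an isomorphism from $\mathfrak O$ onto the substructure of $j(\mathfrak G)$ with universe $\Gamma$, where $P_i$ corresponds to $P_{j(i)}$.*

**Proof.** The set of tuples from $G_k$ having the atomic type of $s$ is $s$-large. By Łoś's theorem, each $a_x$ therefore lies in $\Gamma$, and the map is an embedding.

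To prove surjectivity, let $[s,f]\in\Gamma$ and $n=|s|$. Put
$$Y=\{u^\frown\langle v\rangle\in G^{n+1}:f(u)=v\}.$$
Choose $k\in I$ such that $G_k$ is homogeneous for the characteristic function of $Y$. For an $s$-large set of $u$, both $u\in G_k^n$ and $f(u)\in G_k$. We claim that for each such $u$, the element $v=f(u)$ is an entry of $u$.

Suppose not. Extend the structure on $\operatorname{ran}(u)\cup\{v\}$ by a new point $v'$, placed immediately after $v$, such that $u^\frown\langle v'\rangle$ and $u^\frown\langle v\rangle$ have the same atomic type. Let no relation other than $<$ hold of a tuple containing both $v$ and $v'$.

This ordered structure has at most $n+2\le e$ elements, so it embeds into $G_k$. We obtain $u'$ and $v_1\ne v_2$ in $G_k$ such that $u'^\frown\langle v_1\rangle$ and $u'^\frown\langle v_2\rangle$ both have the type of $u^\frown\langle v\rangle$. By homogeneity both belong to $Y$. Then $v_1=f(u')=v_2$, a contradiction.

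By the claim and (5), there is a single $i<n$ such that $f(u)=u(i)$ on an $s$-large set. By (6), $[s,f]=a_{s(i)}$. □

*Recovering $\mathcal M$.* Equip $\Gamma$ with the relations $R^q$ of $j(\mathfrak G)$, and factor by $=^q$. This defines a structure $\mathcal M^*=\mathcal N^{\mathcal J}$ in $\mathcal N$. By Lemma 2.5.2, sending $q(x)$ to the class of $a_x$ gives an isomorphism $F:\mathcal M\to\mathcal M^*$. It is definable in $\mathcal M$.

*Recovering $\mathcal N$.* The isomorphism $F$ carries each object $z$ interpreted in $\mathcal M$ to its counterpart $z^*$ interpreted in $\mathcal M^*$. In particular it induces an isomorphism from $\mathcal N$ to $\mathcal N^*=(\mathcal M^*)^{\mathcal I}$. Let $h:\mathcal N^*\to\mathcal N$ be the inverse of this isomorphism.

**2.5.3. Lemma.** *$h$ is definable in $\mathcal N$.*

**Proof.** We show in turn that the following maps are definable in $\mathcal N$.

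(i) *The map $x^*\mapsto a_x$, for $x\in O$.* Take any $c\in\Gamma$ whose class is $x^*$. Then $c=a_y$ for some $y$ with $q(y)=x$. So $a_x$ is the unique $c'\in\Gamma$ with $Q(c,c')$.

(ii) *The map $i^*\mapsto j(i)$, for $i<e$.* Take any $c\in\Gamma$ whose class represents the number $i^*$ of $\mathcal K^*$. By Lemma 2.5.2 and (8), $j(i)$ is the unique index $m<j(e)$ such that $P_m(c)$ holds in $j(\mathfrak G)$.

(iii) *The map $\alpha^*\mapsto j(\alpha)$, for ordinals $\alpha$ of $\mathcal K$.* Take any $i^*$ with $d^*(i^*)=\alpha^*$. Then $j(\alpha)=j(d(i))$, which is obtained from (ii) and (9).

(iv) *The map $f^*\mapsto j(f)$, for ordinal-valued functions $f\in\mathcal K$ on $G^n$.* Such finite functions are coded by ordinals in a first order definable way, and $j$ respects the coding. Apply (iii).

(v) *The map $s^*\mapsto a_s:=[s,\mathrm{id}]$, for $s\in\mathcal T$.* By Łoś's theorem, $a_s$ is a sequence of length $j(|s|)$. By (6), its entry at $j(i)$ is $a_{s(i)}$. By (8), it has no other entries. Thus (i) and (ii) determine it from $s^*$.

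Every ordinal of $\mathcal N$ has the form $[s,f]$ with $f$ ordinal-valued, and Łoś's theorem gives
$$h([s^*,f^*])=[s,f]=j(f)(a_s).$$
By (iv) and (v), the restriction of $h$ to the ordinals is definable in $\mathcal N$.

Finally, let $q_B$ be the map witnessing that $B$ is ordinally coded. The isomorphism $h$ commutes with $q_B$. Consequently $h(z')=z$ iff there are classes of ordinals $X'$ of $\mathcal N^*$ and $X$ of $\mathcal N$ such that $q_B(X')=z'$, $q_B(X)=z$, and $h$ maps the members of $X'$ onto the members of $X$. This condition mentions $h$ only on ordinals. □

None of the formulas used above depends on $\mathcal M$. Let $V$ be the extension of $B$ by the following axioms:

- $\mathcal J$ defines a structure;
- this structure satisfies each axiom of $U$;
- the formula of Lemma 2.5.3 defines an isomorphism onto the universe from the structure obtained by applying $\mathcal J$ and then $\mathcal I$.

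We have shown that $\mathcal M^{\mathcal I}\models V$ for every $\mathcal M\models U$. Hence $\mathcal I$, $\mathcal J$, $F$ and $h$ witness $U\simeq V$. If $U$ is finitely axiomatized, then so is $V$. □

**2.6. Proof of Theorems 1.2 and 1.4.** Theorem 1.4 follows from Proposition 1.6 and Theorem 2.5. In Theorem 1.2, (a) trivially implies (b), and Proposition 2.2 gives the converse. Theorem 1.8 gives the equivalence of (b) and (c). It applies to $\mathsf{GBC}+\varphi$ because, by Theorem 2.4, this theory is mutually interpretable with $\mathsf{GB+AC}+\varphi$. □

The same proof works for any two ordinally coded predicative theories.

**2.7. Proof of Corollary 1.3.** We verify condition (c) of Theorem 1.2 in each case.

**(a)** The relative consistency proofs of Gödel, Cohen, and Solovay–Tennenbaum can be formalized in $\mathsf{EA}$, as can the second incompleteness theorem.

**(b)** We use two theorems of Woodin. In $\mathsf{ZFC}$ with infinitely many Woodin cardinals, a set forcing produces an inner model of $\mathsf{ZF+AD+V{=}L}(\mathbb R)$ [St]. In $\mathsf{ZF+AD}$, a set forcing produces an inner model of $\mathsf{ZFC}$ with infinitely many Woodin cardinals [KW]. As with any such construction by forcing and inner models, the resulting relative consistency statements are provable in $\mathsf{EA}$.

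**(c)** The Friedman–Goldfarb–Harrington theorem (see [V1]) gives, for each $\Sigma_1$-sentence $\sigma$, a $\Sigma_1$-sentence $\rho$ such that
$$\mathsf{EA}\vdash\mathrm{Prov}_{\mathsf{PA}}(\rho)\leftrightarrow(\sigma\vee\neg\mathrm{Con}(\mathsf{PA})).$$
Take $\sigma=\neg\mathrm{Con}(\mathsf{ZFC})$ and $\pi=\neg\rho$. Then $\mathsf{EA}\vdash\mathrm{Con}(\mathsf{PA}+\pi)\leftrightarrow\mathrm{Con}(\mathsf{ZFC})$. □

## 3. Examples and Questions

Theorem 1.4 applies to tight theories themselves. $\mathsf{ZFC}$ is orderable, since every set is coded by a set of ordinals. Hence *every extension of $\mathsf{ZFC}$ is bi-interpretable with an extension of $\mathsf{ACA}_0$*. Likewise, *every extension of $\mathsf{ZFC}+\mathrm{Con}(\mathsf{ZFC})$ is bi-interpretable with an extension of $\mathsf{GBC+V{=}L}$*, whatever large cardinal axioms it contains. In both cases the arithmetized completeness theorem supplies the initial interpretation.

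The interpretation built in Theorem 2.5 does not respect the division into sets and classes. The classes of one model reappear among the natural numbers of the other. This is why our results do not conflict with Theorem 1.1.

The next three examples mark the limits of Theorem 1.2. We assume that $\mathsf{ZF}$ is consistent. The first two use the observation that a bi-interpretation embeds the automorphism group of a model into that of the interpreted model.

First, the coding hypothesis cannot simply be dropped: $\mathsf{GB}$ and $\mathsf{GBC}$ are mutually interpretable but not bi-interpretable. The argument is Enayat's for $\mathsf{ZF}$ and $\mathsf{ZFC}$ (see [FH]). The automorphism group of a model of an orderable theory acts faithfully on a linear order, so it is torsion-free. But Cohen [C] constructed a model of $\mathsf{ZF}$ with an automorphism of order $2$, and this automorphism extends to the parametrically definable classes.

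Second, $\varphi$ cannot be an arbitrary second order sentence. Let $U$ describe a model $M$ of $\mathsf{GBC}$, a set $Z$ on which the integers of $M$ act freely and transitively, and the product $Z\times M$ with its projections. This theory is finitely axiomatized and mutually interpretable with $\mathsf{GBC}$. Relative to any point of $Z$, all objects are coded in $M$, so $U$ is sequential. It is orderable by the lexicographic order on pairs consisting of a point of $Z$ and a class of ordinals.

By Theorem 1.4, $U\simeq\mathsf{GBC}+\beta$ for some sentence $\beta$. Translation of $Z$ by $1$ is a nontrivial automorphism of every model of $U$. On the other hand, a pointwise definable model of $\mathsf{ZF+V{=}L}$, with its definable classes, is a rigid model of $\mathsf{GBC}$. So $\mathsf{GBC}+\beta$ and $\mathsf{GBC}$ are mutually interpretable but not bi-interpretable.

Third, bi-interpretability cannot in general be improved to synonymy (definitional equivalence). Synonymy preserves the existence of a definable linear order of the universe, which $\mathsf{GBC+V{=}L}$ has. Now add a sufficiently generic Cohen real $c$ to a countable model of $\mathsf{ZF+V{=}L}$, and take the parametrically definable classes. In the resulting model of $\mathsf{GBC}$, no formula orders the equivalence classes of $c$ and of its complement modulo finite sets. Indeed, flipping all digits beyond a condition that decides the comparison preserves the model and exchanges the two equivalence classes.

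Thus $\mathsf{GBC}$ and $\mathsf{GBC+V{=}L}$ are finitely axiomatized sequential theories that are bi-interpretable but not synonymous, a phenomenon first exhibited by Friedman and Visser [FV]. This particular obstruction does not apply to the continuum hypothesis.

**3.1. Question.** *Are $\mathsf{GBC+CH}$ and $\mathsf{GBC}+\neg\mathsf{CH}$ synonymous?*

Our construction depends on a linear order through Theorem 1.10. We do not know how to classify the theories $\mathsf{GB}+\varphi$ in general.

**3.2. Question.** *Is every sequential theory that interprets $\mathsf{GB}$ bi-interpretable with an extension of $\mathsf{GB}$? Is $\mathsf{GB+AC}$ bi-interpretable with $\mathsf{GBC}$?*

## References

[AH] F. Abramson and L. Harrington, *Models without indiscernibles*, J. Symbolic Logic 43 (1978), 572–600.

[C] P. Cohen, *Automorphisms of set theory*, in Proceedings of the Tarski Symposium, AMS, 1974, 325–330.

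[E1] A. Enayat, *Variations on a Visserian theme*, in Liber Amicorum Alberti, College Publications, 2016, 99–110; arXiv:1702.07093. Corrigendum and addendum, arXiv:2602.15081.

[E2] A. Enayat, *The Mostowski Bridge*, arXiv:2505.23998.

[EŁ] A. Enayat and M. Łełyk, *Categoricity-like properties in the first order realm*, J. Philos. Math. 1 (2024), 63–98. Corrigendum and addendum, arXiv:2603.06711.

[Fe] S. Feferman, *Arithmetization of metamathematics in a general setting*, Fund. Math. 49 (1960), 35–92.

[Fl] U. Felgner, *Comparison of the axioms of local and universal choice*, Fund. Math. 71 (1971), 43–62.

[FH] A. R. Freire and J. D. Hamkins, *Bi-interpretation in weak set theories*, J. Symbolic Logic 86 (2021), 609–634.

[FV] H. Friedman and A. Visser, *When bi-interpretability implies synonymy*, Rev. Symbolic Logic 18 (2025), 971–990.

[FW] A. R. Freire and K. J. Williams, *Non-tightness in class theory and second-order arithmetic*, arXiv:2212.04445.

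[GKŁ] P. Gruza, L. A. Kołodziejczyk and M. Łełyk, *Tightness and solidity in fragments of Peano Arithmetic*, arXiv:2512.09120.

[GM] E. Glazer and T. Meadows, *Loose inductive set theories*, arXiv:2610.41862.

[HP] P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.

[KS] R. Kossak and J. Schmerl, *The Structure of Models of Peano Arithmetic*, Oxford University Press, 2006.

[KW] P. Koellner and W. H. Woodin, *Large cardinals from determinacy*, in Handbook of Set Theory, Springer, 2010.

[NR] J. Nešetřil and V. Rödl, *Partitions of finite relational and set systems*, J. Combin. Theory Ser. A 22 (1977), 289–312.

[Pa] J. Paris, *Minimal models of ZF*, in Proceedings of the Bertrand Russell Memorial Logic Conference, Leeds, 1973, 327–331.

[Pu] P. Pudlák, *Cuts, consistency statements and interpretations*, J. Symbolic Logic 50 (1985), 423–441.

[Sc] J. Schmerl, *Automorphism groups of models of Peano arithmetic*, J. Symbolic Logic 67 (2002), 1249–1264.

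[St] J. Steel, *The derived model theorem*, in Logic Colloquium 2006, Cambridge University Press, 2009.

[V1] A. Visser, *Faith & falsity*, Ann. Pure Appl. Logic 131 (2005), 103–131.

[V2] A. Visser, *Categories of theories and interpretations*, in Logic in Tehran, Lecture Notes in Logic 26, 2006, 284–341.

[V3] A. Visser, *The predicative Frege hierarchy*, Ann. Pure Appl. Logic 160 (2009), 129–153.

[V4] A. Visser, *Can we make the second incompleteness theorem coordinate free?*, J. Logic Comput. 21 (2011), 543–560.

[WP] A. Wilkie and J. Paris, *On the scheme of induction for bounded arithmetic formulas*, Ann. Pure Appl. Logic 35 (1987), 261–302.
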